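# Chiral Perturbation Theory and Unitarization with Exact Crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a unitarization method that keeps crossing symmetry exact and needs no small parameter. For a finite system of partial wave dispersion relations, we prove that a strict solution of the unitarity *inequality* yields a solution of the elastic unitarity *equation* with the same low energy coefficients. This solution is the unique minimizer of a convex problem, its phase shifts are analytic, and it comes with an error bound. The method applies to the $\pi\pi$ and $\pi N$ sectors. For $\pi N$ scattering in the static limit it proves that the Chew–Low equations are solvable at the physical coupling, and it locates their critical coupling within a factor $8/5$ for every smooth source function. For a Yukawa source of scale 1.4 GeV, every solution has a $P_{33}$ resonance less than 313 MeV above the nucleon.

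## 1 Introduction

Chiral Perturbation Theory (ChPT) [1] expands hadronic amplitudes in small momenta and masses. Each order is crossing symmetric, but unitarity holds only up to higher orders, and no finite order generates the $\rho$ or the $\Delta$. The Inverse Amplitude Method [2] and the Bethe–Salpeter Equation [3] restore unitarity and produce these resonances. Ruiz Arriola, Gómez Nicola, Nieves and Peláez [4] applied both methods to $\pi\pi$ and $\pi N$ scattering. They concluded that one is left with a choice between exact unitarity and exact crossing, and they asked that a unitarization be systematic and convergent. The resulting crossing violations have since been quantified [5]; see [6] for a recent review.

Both principles are built into the Roy [7] and Roy–Steiner [8] equations, and into the Low equation of the static limit [9]. These equations are nonlinear, and at physical couplings they are treated numerically [7, 8, 10]. The existence proofs known to us use fixed point arguments and need a weak interaction [11–13]. Studies of the multiplicity of solutions start from a solution already given [14]. For the Low equation, McDaniel and Warnock [12] found that their proofs stopped far below the physical coupling, and concluded that different methods would be needed to reach it.

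Here we supply such a method. Theorem 1 reduces the nonlinear equations to a convex inequality at any coupling. Theorem 3 solves that inequality explicitly for the Low equation. To our knowledge this is the first existence proof for that equation at the physical coupling. We set $m_\pi=1$.

## 2 The role of the unitarity inequality

That extremal functions have unit modulus is a classical fact of Hardy space duality [15]. Córdova, He, Kruczenski and Vieira [16] used an analytic dual function to explain unitarity saturation in the two-dimensional bootstrap, and Guerrieri and Sever [17] developed a dual problem for Roy equations. We borrow this idea. What must be added is a construction of the dual function for general kernels with threshold factors, and a proof that the minimum is attained by a regular amplitude.

Consider $n$ partial waves on a bounded interval $(a,b)$, given in terms of their imaginary parts $\sigma_\alpha$ by

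$$
h_\alpha[\sigma](x)=B_\alpha(x)+\frac1\pi\int_a^b\frac{\sigma_\alpha(y)\,dy}{y-x-i0}+\sum_\beta\int_a^b R_{\alpha\beta}(x,y)\,\sigma_\beta(y)\,dy .\tag{1}
$$

The driving term $B$ contains Born terms and subtraction polynomials. The kernel $R$ implements crossing. Let $\rho_\alpha$ be the phase space factors, and let $D$ be the complex plane without the half-lines $(-\infty,a]$ and $[b,\infty)$. We assume:

1. $B_\alpha$ and $\rho_\alpha$ are real and analytic on $(a,b)$, and $\rho_\alpha$ is positive and bounded.
2. $R$ is real on $(a,b)^2$, continuous on $[a,b]\times D$, and analytic in $y\in D$.
3. For $x$ in a complex neighbourhood of $(a,b)$, $R$ is analytic in $x$ and bounded in $y\in(a,b)$, locally uniformly in $x$.

Fix $\nu_1,\nu_2>0$ and define

$$
J(\sigma)=\sum_\alpha\int_a^b\mu\,\sigma_\alpha\,dy,\qquad \mu(y)=\frac{1}{(y-a)^{\nu_1}(b-y)^{\nu_2}(1+y^2)} .\tag{2}
$$

The weight $\mu$ diverges at both ends and has a pole at $y=i$. We call $\sigma$ *admissible* if it is real, locally Hölder continuous, and $\int\mu|\sigma_\alpha|<\infty$.

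Matching to ChPT means imposing finitely many conditions

$$
L_j(\sigma)\equiv\sum_\alpha\int_a^b r_{j\alpha}\,\sigma_\alpha\,dy=\ell_j .\tag{3}
$$

Each $r_{j\alpha}$ is meromorphic in $D$, analytic at $i$, and real and analytic on $(a,b)$, with $r_{j\alpha}/\mu\to0$ at both ends. Subthreshold Taylor coefficients are of this form.

Put $S_\alpha=1+2i\rho_\alpha h_\alpha$. An admissible $\sigma$ is a *solution* if $|S_\alpha|=1$, and a *subsolution* if $|S_\alpha|\le1$. The second condition says that $h_\alpha(x)$ lies in the unitarity disc $\operatorname{Im}h\ge\rho_\alpha|h|^2$, so subsolutions form a convex set.

Let $Y$ be the real Banach space of vector functions $\varphi$ with $\operatorname{Re}\varphi_\alpha$ and $\operatorname{Im}\varphi_\alpha/\rho_\alpha$ in $C[a,b]$, normed by the suprema of these functions. A subsolution is *strict* if $h+\varphi$ stays in the discs for all sufficiently small $\varphi\in Y$. Since $|h+\varphi|^2\le(1+\epsilon)|h|^2+(1+1/\epsilon)|\varphi|^2$, a sufficient condition is

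$$
\sigma_\alpha/\rho_\alpha\ge(1+\epsilon)|h_\alpha|^2+\epsilon\quad\text{for some }\epsilon>0.\tag{4}
$$

**Theorem 1.** *Suppose that a strict subsolution satisfies (3). Then $J$ has exactly one minimizer $\sigma^*$ among the subsolutions satisfying (3). It is a solution, and $h^*=h[\sigma^*]$ continues analytically across $(a,b)$. There are locally integrable functions $\Psi_\alpha$, nonzero almost everywhere, such that every subsolution satisfying (3) obeys*

$$
\sum_\alpha\int_a^b\rho_\alpha|\Psi_\alpha|\,|h_\alpha-h^*_\alpha|^2\,dx\le J(\sigma)-J(\sigma^*).\tag{5}
$$

**Proof.** *Step 1: multipliers.* For $\varphi\in Y$, let $V(\varphi)$ be the infimum of $J$ over admissible $\sigma$ that satisfy (3) and keep $h[\sigma]+\varphi$ in the discs. Write $J^*=V(0)$.

The function $V$ is convex, and strictness bounds it above near $0$. The strict subsolution has $\sigma_\alpha\ge\epsilon\rho_\alpha$ for some $\epsilon>0$, so $\int\mu\rho_\alpha<\infty$. Any competitor for $V(\varphi)$ has $\sigma_\alpha\ge-\|\varphi\|\rho_\alpha$, so $V$ is also bounded below near $0$. Hence $V$ has a continuous subgradient at $0$. By the Riesz representation theorem there are finite real measures $m_\alpha,n_\alpha$ on $[a,b]$ with

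$$
V(\varphi)\ge J^*-\Lambda(\varphi),\qquad
\Lambda(\varphi)=\sum_\alpha\int\Big[\operatorname{Re}\varphi_\alpha\,dm_\alpha+\frac{\operatorname{Im}\varphi_\alpha}{\rho_\alpha}\,dn_\alpha\Big].\tag{6}
$$

*Step 2: the multipliers form an analytic function.* Let $u$ be real and smooth, with compact support in $(a,b)$. Then $g[u]=h[\sigma+u]-h[\sigma]$ belongs to $Y$. If $\sigma$ is a subsolution satisfying (3) and all $L_j(u)=0$, then $\sigma+u$ competes for $V(-g[u])$. Thus

$$
J(\sigma)+J(u)\ge J^*+\Lambda(g[u]).
$$

Rescaling $u$ by arbitrary real numbers gives $J(u)=\Lambda(g[u])$. Hence there are real constants $c_j$ such that $J(u)-\Lambda(g[u])=\sum_jc_jL_j(u)$ for all test functions $u$.

For $\operatorname{Im}z>0$ define the meromorphic functions

$$
\Psi_\beta(z)=\mu(z)-\sum_jc_jr_{j\beta}(z)-\sum_\alpha\int R_{\alpha\beta}(x,z)\,dm_\alpha(x)+\frac1\pi\int\frac{dm_\beta(x)}{x-z}.\tag{7}
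$$

After exchanging the order of integration, the identity just found reads $\operatorname{Re}\Psi_\beta(y+i0)=n_\beta/\rho_\beta$ as distributions on $(a,b)$. Directly from (7), $\operatorname{Im}\Psi_\beta(y+i0)=m_\beta$.

The boundary value of $\Psi_\beta$ is therefore a measure. By the F. and M. Riesz theorem [15], it is a locally integrable function and is attained in $L^1_{\rm loc}$. (To localize that theorem, multiply $m_\beta$ by a smooth cutoff, whose commutator with the Hilbert transform has a smooth kernel.) For compactly supported $\varphi$ we obtain

$$
\Lambda(\varphi)=\sum_\alpha\operatorname{Im}\int\varphi_\alpha\Psi_\alpha\,dx.\tag{8}
$$

Only the first term of (7) is singular at $z=i$. So no $\Psi_\beta$ vanishes identically, and by boundary uniqueness each is nonzero almost everywhere.

*Step 3: the error bound.* Let $\sigma$ be a subsolution satisfying (3). Take continuous $Z_\alpha$ with $|Z_\alpha|\le1$, and a continuous cutoff $0\le\chi\le1$ with compact support. Put $\varphi_\alpha=\chi\,(Z_\alpha-S_\alpha)/(2i\rho_\alpha)$. Adding $\varphi$ to $h$ replaces $S$ by $(1-\chi)S+\chi Z$, so $\sigma$ competes for $V(\varphi)$. By (6) and (8),

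$$
J(\sigma)-J^*\ge\sum_\alpha\int\chi\,\frac{\operatorname{Re}[(Z_\alpha-S_\alpha)\Psi_\alpha]}{2\rho_\alpha}\,dx .
$$

Let $Z_\alpha$ tend almost everywhere to $S^*_\alpha\equiv\overline{\Psi}_\alpha/|\Psi_\alpha|$, and then let $\chi\uparrow1$. Since $|S|\le1=|S^*|$,

$$
|\Psi|-\operatorname{Re}(S\Psi)\ge\tfrac12|\Psi|\,|S-S^*|^2 .
$$

This proves (5) with $h^*=(S^*-1)/(2i\rho)$ and with $J^*$ in place of $J(\sigma^*)$.

*Step 4: the limit satisfies the equations.* By Step 3, a minimizing sequence has a subsequence $\sigma^{(k)}$ with $h[\sigma^{(k)}]\to h^*$ almost everywhere. Put $\sigma^*=\operatorname{Im}h^*$.

On compact subintervals, $0\le\sigma^{(k)}\le1/\rho$ gives dominated convergence. Near the ends, the bound on $J(\sigma^{(k)})$ controls the tails, because $1/\mu$ and $r_j/\mu$ tend to zero. Hence $\sigma^{(k)}\to\sigma^*$ in $L^1$, and $\sigma^*$ satisfies (3).

The $R$ term of (1) then converges pointwise. The Cauchy term converges in measure, by the weak $L^1$ bound for the Hilbert transform. Thus $h^*=h[\sigma^*]$ almost everywhere. Fatou's lemma gives $J(\sigma^*)\le J^*$.

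*Step 5: analyticity.* Drop the index $\alpha$. By (1), $S^*$ is the boundary value of a function holomorphic just above $(a,b)$. This function is locally bounded up to the axis. Indeed, the Cauchy integral of a compactly supported piece of $\sigma^*$ lies in $H^2$. It is therefore the Poisson integral of its boundary values, and these are bounded near an interior point of the piece.

So $S^*\Psi$ attains the real boundary values $|\Psi|$ in $L^1_{\rm loc}$. By Schwarz reflection it continues to a function $N\not\equiv0$ analytic near $(a,b)$. Next, $NS^*$ has the boundary values $\overline\Psi$. These are also the boundary values from below of $\overline{\Psi(\bar z)}$, so $NS^*$ continues analytically too. Hence $S^*$ is meromorphic near $(a,b)$, and $|S^*|=1$ excludes poles on the interval.

In particular $\sigma^*$ is admissible, so $J(\sigma^*)=J^*$. Uniqueness follows from (5). ∎

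By (5), every sequence of matched subsolutions along which $J$ tends to its minimum converges to the exactly unitary amplitude, and each member of the sequence is crossing symmetric.

The theorem also tells us which low energy coefficients can be matched. Let $\mathcal K$ be the convex set of vectors $(\ell_j)$ realized by subsolutions, and suppose one strict subsolution exists. Every interior point of $\mathcal K$ is realized by a convex combination that gives this strict subsolution a positive weight. Such a combination is strict, so the point is realized by a solution. No point outside $\mathcal K$ is. The criterion is thus necessary and sufficient up to the boundary of $\mathcal K$.

## 3 Results in the $\pi\pi$ sector

Up to two loops, the chiral amplitude has the form [18]

$$
A(s,t,u)=A_0+32\pi\Big\{\tfrac13[W_0(s)-W_2(s)]+\tfrac12[W_2(t)+W_2(u)]+\tfrac32[(s-u)W_1(t)+(s-t)W_1(u)]\Big\}.\tag{9}
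$$

To unitarize it below a matching point $s_1$, we take

$$
W_I(s)=\frac{s^k}{\pi}\int_4^{s_1}\frac{\sigma_I(y)\,dy}{y^k(y-s)} .
$$

The fixed term $A_0(s,t,u)=A_0(s,u,t)$ contains the subtraction polynomial and the absorptive parts above $s_1$. We require its $S$ and $P$ projections to be real and analytic on $(4,s_1)$. The amplitude (9) is crossing symmetric for every $\sigma$.

Take $h=\big(t^0_0,\ t^1_1/(s-4),\ t^2_0\big)$, with $\rho_0=\rho_2=\sqrt{1-4/s}$ and $\rho_1=(s-4)\rho_0$. The projection of (9) has the form (1). Its kernel $R$ consists of subtraction terms $s^j/y^{j+1}$ and of angular averages of polynomials times $y^{-k}(y-t)^{-1}$, with $4-s\le t\le0$. The $P$ wave average vanishes at $s=4$, so dividing it by $s-4$ introduces no singularity. Assumptions 1–3 hold, and we may take $\nu_1=\nu_2=\frac12$.

**Corollary 2.** *Fix $A_0$, and set any finite number of subthreshold coefficients to their ChPT values. If some amplitude (9) with these coefficients is a strict subsolution, then another one with the same coefficients has exactly elastic, analytic $S$ and $P$ waves on $(4,s_1)$.*

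Pool's existence theorem [11] covers infinitely many waves but requires small driving terms. Corollary 2 covers three waves and places no restriction on their size. We have not checked its hypothesis for the measured $\bar l_i$. In the $\pi N$ sector, the corresponding hypothesis can be verified analytically.

## 4 Results in the $\pi N$ sector

### 4.1 The Low equation

In the static limit, crossing sends the pion energy $\omega$ to $-\omega$ and mixes the four $P$ waves $\alpha=(2I,2J)=11,13,31,33$. Write

$$
h_\alpha=e^{i\delta_\alpha}\sin\delta_\alpha/\rho,\qquad \rho=q^3v^2,\qquad q^2=\omega^2-1.
$$

The source function $v$ represents the short distance physics. The Low equation [9] is

$$
h_\alpha(\omega)=\frac{\lambda_\alpha}{\omega}+\frac1\pi\int_1^\infty dx\left[\frac{\sigma_\alpha(x)}{x-\omega}+\frac{(A\sigma)_\alpha(x)}{x+\omega}\right],\qquad\sigma_\alpha=\rho|h_\alpha|^2,\tag{10}
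$$

where

$$
A=\frac19\begin{pmatrix}1&-4&-4&16\\-2&-1&8&4\\-2&8&-1&4\\4&2&2&1\end{pmatrix},\qquad
\lambda=\frac{2f^2}{3}\begin{pmatrix}-4\\-1\\-1\\2\end{pmatrix}.
$$

The pole is the leading heavy baryon amplitude, with $f^2=g_A^2m_\pi^2/(16\pi f_\pi^2)$. For the physical coupling we use the customary value $f^2=0.08$. Since $A^2=1$ and $A\lambda=-\lambda$, the integral representation gives $h(-\omega)=Ah(\omega)$ exactly. It also excludes ghost poles of $h$.

We assume that $v^2$ is positive and analytic for $1\le\omega<\infty$, and that $\rho$ tends to zero at infinity, Hölder continuously in $1/\omega$. Gaussian and Yukawa sources qualify.

Set $y=-1/\omega$, $H=\omega h$, $\tau=\omega\sigma$ and $\tilde\rho=\rho/\omega$. Then (10) becomes

$$
H(y)=\lambda+\frac1\pi\int_{-1}^0dy'\left[\frac{\tau(y')}{y'-y}-\frac{A\tau(y')}{y'+y}\right],\qquad\tau_\alpha=\tilde\rho\,|H_\alpha|^2 .\tag{11}
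$$

This is (1) on $(-1,0)$, and assumptions 1–3 hold. We choose $\nu_1=\nu_2=1$, so that

$$
J=\sum_\alpha\int_1^\infty\frac{x^3\,\sigma_\alpha(x)\,dx}{(x-1)(x^2+1)}.
$$

A finite $J$ means finite scattering volumes and integrable $\sigma$. Both $\tilde\rho$ and $\mu\tilde\rho$ are Hölder continuous on $[-1,0]$ and vanish at its ends. We will use the Plemelj–Privalov theorem [19]: the Cauchy integral of such a density is Hölder continuous up to the real axis.

### 4.2 Existence and the critical coupling

Define

$$
I_+(\omega)=\frac1\pi\int_1^\infty\frac{\rho(x)\,dx}{x^2(x-\omega)},\qquad I(\omega)=I_+(\omega)+I_+(-\omega),\qquad I(1)=\frac2\pi\int_0^\infty\frac{q^2v^2\,dq}{1+q^2}.
$$

**Theorem 3.** *There is a critical coupling $f_c$, satisfying*

$$
\frac{15}{32}\le f_c^2\,I(1)\le\frac34 ,\tag{12}
$$

*with the following property. For $0<f^2<f_c^2$, Eq. (10) has a solution that is elastic in all four waves at all energies and has analytic phase shifts. For $f^2>f_c^2$ it has no admissible solution, nor even a subsolution.*

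**Proof.** Let $f_c^2$ be the supremum of the couplings that admit a subsolution.

*Existence below $f_c$.* Let $\tau_1$, with amplitude $H_1$, be a subsolution at some $f_1^2>f^2$, and put $\theta=f^2/f_1^2$. At coupling $f^2$ consider $\tau_\alpha=\theta\tau_{1\alpha}+\epsilon\tilde\rho$. Its amplitude is $H=\theta H_1+O(\epsilon)$, uniformly. Choose $\eta>0$ with $(1+\eta)^2\theta\le1$. Then

$$
(1+\eta)|H_\alpha|^2\le\theta|H_{1\alpha}|^2+C\epsilon^2\le\tau_\alpha/\tilde\rho-\epsilon+C\epsilon^2 .
$$

For small $\epsilon$ this gives (4), and Theorem 1 provides the solution.

*The lower bound.* We use a one-channel function of the Castillejo–Dalitz–Dyson type [20], with unequal weights on its two cuts:

$$
\frac1{\omega k(\omega)}=\frac1\gamma-M(\omega),\qquad M(\omega)=\omega\left[\tfrac35I_+(\omega)+I_+(-\omega)\right].\tag{13}
$$

The function $M$ has positive imaginary part in the upper half-plane and on the upper rims of both cuts. It increases on $[-1,1]$. Since $I_+(-1)\le I_+(1)$, we have $M(1)\le\frac45I(1)$.

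Take $0<\gamma<5/(4I(1))$, omitting the value, if any, for which $1/\gamma=M(\infty)$. Then $1/\gamma-M$ has no zero in the cut plane, on the cuts, or at infinity. So $\omega k$ is bounded, is Hölder continuous in $y$ up to the cuts, and obeys a Cauchy representation.

For $\omega=x+i0$ with $x>1$, Eq. (13) gives

$$
\operatorname{Im}k(\omega)=\tfrac35\rho\,|k(\omega)|^2,\qquad\operatorname{Im}k(-\omega)=\rho\,|k(-\omega)|^2 .
$$

Thus $\frac35k(\omega)$ and $k(-\omega)$ lie on the unitarity circle.

With $e=(0,0,0,1)^T$, set $h=\frac9{16}\,[\,k(\omega)\,e+k(-\omega)\,Ae\,]$. This is crossing symmetric, and its components are

$$
h_{11}=k(-\omega),\qquad h_{13}=h_{31}=\tfrac14k(-\omega),\qquad h_{33}=\tfrac{15}{16}\cdot\tfrac35k(\omega)+\tfrac1{16}k(-\omega).\tag{14}
$$

Each component is a convex combination of points of the unitarity disc, which contains $0$. The residue at $\omega=0$ is $\frac\gamma4(-4,-1,-1,2)$, so $f^2=3\gamma/8$. Also $\tau\le C\tilde\rho$, so $J$ is finite. We therefore have subsolutions for couplings arbitrarily close to $15/(32I(1))$.

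*The upper bound.* Here we use the classical inverse amplitude argument [9, 20]. The last row of $A$ is nonnegative and sums to one. So for any subsolution, $h_{33}(-x-i0)$ lies in the unitarity disc as well.

By (10), $\omega h_{33}$ maps the upper half-plane into itself, and it is at least $\lambda_{33}=4f^2/3$ on $[0,1)$. Hence $-1/(\omega h_{33})$ is a Herglotz function, regular on $[0,1)$, whose imaginary part on both cuts is at least $\rho(|x|)/|x|$. Separating this density in the Herglotz representation gives

$$
\frac1{\omega h_{33}(\omega)}=\frac1{\lambda_{33}}-\omega I(\omega)-E(\omega),\qquad E(\omega)=c\,\omega+\omega\int\frac{d\xi(x)}{x(x-\omega)}.\tag{15}
$$

Here $c\ge0$, and $\xi$ is a positive measure with no mass near $0$ or on $[0,1)$. For $0<\omega<1$ the left side is positive and $E\ge0$. Letting $\omega\to1$ gives $\lambda_{33}I(1)\le1$. ∎

Consider the Yukawa source $v=(\Lambda_0^2-1)/(\Lambda_0^2+q^2)$, normalized to one at the nucleon pole. With $\beta=\sqrt{1-\omega^2}$, a residue calculation gives

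$$
I(\omega)=\frac2\pi\int_0^\infty\frac{q^4v^2\,dq}{(1+q^2)(q^2+\beta^2)}=\frac{(\Lambda_0-1)^2}{2(\Lambda_0+\beta)^2}\left[\Lambda_0+\frac{2\beta}{1+\beta}\right].\tag{16}
$$

In particular $I(1)=(\Lambda_0-1)^2/(2\Lambda_0)$. At $f^2=0.08$, solutions exist for $1<\Lambda_0\le13.6$, that is, up to 1.9 GeV. None exists for $\Lambda_0\ge20.8$.

For the Gaussian source $v^2=e^{-q^2/P^2}$ we have $I(1)<P/\sqrt\pi$, so solutions exist at $f^2=0.08$ for all $P\le10$.

### 4.3 Agreement with the loop expansion

The Low equation has many solutions [20]. The functional $J$ selects the perturbative one at weak coupling.

**Proposition 4.** *For small $f^2$ and no conditions (3), the minimizer of $J$ is the sum of the power series in $f^2$ obtained by iterating (11).*

**Proof.** Let $g[\tau]$ be the integral in (11), $G$ its real part, and $G^T$ the transposed operator. For a small Hölder exponent, these operators are bounded on Hölder functions that vanish at $-1$ and $0$.

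The map $\phi\mapsto|\lambda+g[\tilde\rho\phi]|^2$, taken componentwise, is thus a contraction near $0$ for small $f^2$, as in [12]. Its fixed point is analytic in $f^2$. It gives a solution $\tau_p=\tilde\rho\phi$ with amplitude $H_p=O(f^2)$.

Now solve the linear equation

$$
N=\mu+2\tilde\rho\,\tau_pN+G^Tw,\qquad w=2\tilde\rho\,N\operatorname{Re}H_p .
$$

Since $\mu\tilde\rho$ is Hölder continuous and vanishes at the ends, the Neumann series for $N-\mu$ converges in the Hölder norm, with sum $O(f^2)$. As $\mu\ge2$, all components of $N$ are positive.

For any subsolution $\tau$, the difference $u=\tau-\tau_p$ satisfies

$$
u\ge\tilde\rho\,(|H|^2-|H_p|^2)\ge2\tilde\rho\operatorname{Re}\big(\overline H_p\,g[u]\big)=2\tilde\rho\,(\operatorname{Re}H_p\,Gu+\tau_pu).
$$

Multiply by $N$, sum over channels and integrate. Using $\int w\cdot Gu=\int u\cdot G^Tw$, we find $J(u)\ge0$.

To justify the transposition, first cut $w$ off near the ends. The cut-off functions converge to $w$ in every weaker Hölder norm, which handles the right side. The left side converges by dominated convergence, because $|w|\le C\mu\tilde\rho$ and $\int\mu\tilde\rho|H_\alpha|^2\le J(\tau)$.

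So $\tau_p$ is a minimizer, and by Theorem 1 it is the only one. ∎

### 4.4 The $\Delta$ resonance

Chew and Low inferred the resonance from an effective range approximation [9]. Equation (15) turns their argument into a statement about every solution.

**Proposition 5.** *Suppose $\frac43f^2\,\omega_1\operatorname{Re}I(\omega_1)>1$ for some $\omega_1>1$. Then, in every solution of (10), $\delta_{33}$ rises through $\pi/2$ modulo $\pi$ somewhere in $(1,\omega_1)$.*

**Proof.** The zeros of $h_{33}$ in $(1,\infty)$ form a relatively closed set without interior. On each complementary interval, elastic unitarity shows that $\xi$ has no mass. There $E$ is real and nondecreasing, and (15) reads

$$
\frac{\rho}{\omega}\cot\delta_{33}=\frac1{\lambda_{33}}-\omega\operatorname{Re}I(\omega)-E(\omega).\tag{17}
$$

At a zero of $h_{33}$ the left side diverges. By monotonicity it tends to $-\infty$ if the zero is the right end of the interval, and to $+\infty$ if it is the left end.

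If the interval starts at threshold, note that $E<1/\lambda_{33}$ on $(0,1)$, so $\xi$ has no atom at $1$. Then (17) tends to $1/h_{33}(1)>0$ as $\omega\downarrow1$. In every case $\cot\delta_{33}$ starts out positive.

If $h_{33}$ has a zero in $(1,\omega_1]$, some complementary interval ends at such a zero, and $\cot\delta_{33}$ becomes negative on it. Otherwise $\xi$ has no mass on $[0,\omega_1]$, so $E(\omega_1)\ge0$ and (17) is negative at $\omega_1$. ∎

Take $f^2=0.08$ and the Yukawa source with $\Lambda_0=10$, or 1.4 GeV. Then $f^2I(1)=0.324<15/32$, so solutions exist. At $\omega_1=\sqrt5$ we have $\beta=-2i$, and (16) gives

$$
\operatorname{Re}I(\omega_1)=\frac{81}{2}\cdot\frac{1145.6}{104^2}=4.29,\qquad\tfrac43f^2\omega_1\operatorname{Re}I(\omega_1)=1.02 .
$$

Every solution therefore resonates in $P_{33}$ below $\sqrt5\,m_\pi<313$ MeV. The measured $\Delta$–nucleon mass difference is 293 MeV.

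## 5 Conclusions and Outlook

The choice between unitarity and crossing described in [4] is not forced. For a finite set of elastic waves, both can be imposed exactly, together with any finite number of chiral matching conditions, whenever the corresponding convex inequality has a strict solution. The resulting amplitude is singled out by a minimum principle, and (5) controls the convergence to it.

For the static $\pi N$ system with the leading order driving term, the result is unconditional. The minimizer sums the one-meson loop series at weak coupling and exists at all couplings below the critical one. That range contains the physical coupling for Yukawa sources up to 1.9 GeV.

Some questions remain open:

- The amplitude is defined variationally, not in closed form, and we have not excluded Castillejo–Dalitz–Dyson poles at finite coupling.
- We have not determined whether the measured higher order chiral constants lie in the interior of $\mathcal K$. In either sector this is a convex feasibility problem.
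- Our explicit $\pi N$ bounds neglect recoil and represent the $t$-channel cut by the source function. The $\pi\pi$ construction leaves the waves beyond $P$ real below $s_1$.
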